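\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qn}{Question}
\newtheorem*{claim}{Claim}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Optimal control functions for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonamy, Bousquet, Esperet, Groenland, Pirot and Scott proved that graphs with no $K_{3,p}$ minor, and hence graphs of Euler genus $g$, have asymptotic dimension at most 2. Their control functions are $O(p^2)\,r$ and $O(g^2)\,r$.

We determine the correct dependence on the genus: the best 2-dimensional control function of the form $cr$ has $c=\Theta(g^{1/3})$. More generally, $c=\Theta(g^{1/(n+1)})$ in each fixed dimension $n\ge 2$. This holds for weighted graphs and for Riemannian surfaces. The reason is that there are $2g$ vertices away from which, at every scale, the genus has no effect on the control function. For graphs with no $K_{3,p}$ minor we improve $O(p^2)$ to $O(p^{3/2})$, and obtain sublinear bounds in every dimension $n\ge3$.
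\end{abstract}
\maketitle

\section{Introduction}

\subsection{Control functions}

Let $(X,d)$ be a metric space and let $r>0$. An \emph{$r$-chain} is a finite sequence of points with consecutive terms at distance at most $r$. The \emph{$r$-components} of $A\subseteq X$ are the classes of points that can be joined by $r$-chains within $A$. A \emph{$(k,r,D)$-colouring} is a colouring with at most $k$ colours in which the $r$-components of each colour class have diameter at most $D$.

A function $D$ is an \emph{$n$-dimensional control function} for $X$ if $X$ has an $(n+1,r,D(r))$-colouring for every $r>0$. A class of spaces has \emph{asymptotic dimension} at most $n$ if its members share an $n$-dimensional control function. It has \emph{Assouad--Nagata dimension} at most $n$ if they share one of the form $D(r)=cr$.

Our graphs are finite. A \emph{weighted graph} has positive edge lengths, and we equip its vertex set with the shortest path metric.

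\subsection{Graphs on surfaces}

Building on work of Fujiwara and Papasoglu~\cite{FP}, Bonamy, Bousquet, Esperet, Groenland, Pirot and Scott~\cite{BBEGPS} showed that graphs with no $K_{3,p}$ minor have asymptotic dimension at most 2. This covers graphs of Euler genus $g$, which have no $K_{3,2g+3}$ minor. The planar case was obtained independently by J\o rgensen and Lang~\cite{JL}.

The qualitative theorem has since been extended a long way. It holds for all proper minor-closed classes~\cite{JEMS}, even for Assouad--Nagata dimension~\cite{Distel,Liu}. Walczak~\cite{Walczak} recently presented a proof that excluding a fat minor bounds the Assouad--Nagata dimension, and announced that the bound is again 2.

We are concerned with the size of the control function. Let $\gamma_n(g)$ be the infimum of the reals $c$ such that $cr$ is an $n$-dimensional control function for all weighted graphs of Euler genus at most $g$. Define $\kappa_n(p)$ in the same way for weighted graphs with no $K_{3,p}$ minor. The arguments of~\cite[Section 1.8, Theorem 3.5 and Corollary 4.1]{BBEGPS} give
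\[
\kappa_2(p)=O(p^2),\qquad \kappa_3(p)=O(p),\qquad \gamma_2(g)=O(g^2),\qquad \gamma_3(g)=O(g).
\]
We know of no better bound in any fixed dimension. Our main result determines the order of $\gamma_n(g)$ for every fixed $n\ge2$. (For $n\le 1$ it is infinite, because of planar grids.)

\begin{thm}\label{thm:genus}
There is an absolute constant $C$ such that for all integers $n\ge2$ and $g\ge1$,
\[
\tfrac13\,g^{1/(n+1)}-2\ \le\ \gamma_n(g)\ \le\ C\,n\,g^{1/(n+1)}.
\]
In particular, $\gamma_2(g)=\Theta(g^{1/3})$.
\end{thm}

Up to absolute constants, the same bounds hold for compact Riemannian surfaces (Corollary~\ref{cor:riem}). The upper bound rests on the following structural result. Note that the constant does not depend on the genus, and that the set $Z$ does not depend on the scale.

\begin{thm}\label{thm:singular}
There is an absolute constant $C_0$ with the following property. Every connected weighted graph $G$ of Euler genus at most $g$ has a set $Z$ of at most $2g$ vertices such that, for every $r>0$, the set $\{v : d_G(v,Z)>C_0r\}$ has a $(3,r,C_0r)$-colouring in the metric $d_G$.
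\end{thm}

\subsection{Excluding $K_{3,p}$}

For the larger class considered in~\cite{BBEGPS} we improve both known bounds.

\begin{thm}\label{thm:k3p}
For every fixed $n\ge2$ and all $p\ge3$,
\[
p^{1/(n+1)}-2\ \le\ \kappa_n(p)\ \le\ O_n\big(p^{\frac1{n-1}+\frac1n}\big).
\]
In particular, $\kappa_2(p)=O(p^{3/2})$ and $\kappa_3(p)=O(p^{5/6})$.
\end{thm}

Here the bounds do not match, and we have not been able to determine the exponent.

\subsection{Weak diameter colourings and sparse partitions}

Our lower bounds use unweighted graphs and $r=1$. Hence, for each fixed $k\ge3$, graphs of Euler genus $g$ can be $k$-coloured with monochromatic components of weak diameter $O(g^{1/k})$, and this order is optimal. Compare the trade-off of Linial and Saks~\cite{LS93} between colours and diameter in arbitrary graphs: the genus takes over the role of the number of vertices.

A ball of radius $r$ meets at most one $2r$-component of each colour. So for every $k\ge3$ and $r>0$, Theorem~\ref{thm:genus} gives a partition into sets of diameter $O(kg^{1/k})\,r$ such that each ball of radius $r$ meets at most $k$ of them. Both parameters can be made $O(\log g)$ at once. For random (padded) partitions, a logarithmic dependence on the genus was proved by Lee and Sidiropoulos~\cite{LS10}.

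\subsection{Outline of the paper}

Section~\ref{sec:control} contains three lemmas on colourings of general metric spaces. In Section~\ref{sec:k3p} we prove the upper bound in Theorem~\ref{thm:k3p}. Its planar case is used in Section~\ref{sec:surfaces} to prove Theorem~\ref{thm:singular} and the upper bound in Theorem~\ref{thm:genus}. That section also contains the lower bounds and the extension to Riemannian surfaces. Section~\ref{sec:ccl} lists the questions that remain.

\section{Control functions and colourings}\label{sec:control}

\subsection{Unions and annuli}

The first two lemmas are elementary versions of the union theorem and the Hurewicz-type theorem of Brodskiy, Dydak, Levin and Mitra~\cite{BDLM}.

\begin{lemma}\label{lem:union}
Let $A$ and $B$ be subsets of a metric space. If $A$ has a $(k,r,D)$-colouring and $B$ has a $(k,D+2r,D')$-colouring, then $A\cup B$ has a $(k,r,D'+2D+2r)$-colouring.
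\end{lemma}

\begin{proof}
Use the second colouring on $B$ and the first on $A\setminus B$. In a monochromatic $r$-chain, each run of points of $A\setminus B$ has diameter at most $D$. If the chain meets $B$, then its points in $B$ form a $(D+2r)$-chain, and each of its other points is within $D+r$ of one of them.
\end{proof}

For the second lemma, fix $k\ge2$, $r>0$ and a 1-Lipschitz function $f:X\to\mathbb{R}$. For $i\in\mathbb{Z}$, let
\[
A_i=\{x : ikr\le f(x)<(i+1)kr\}.
\]
Suppose that for each odd $i$ we are given a $(k-1,r,D)$-colouring of $A_i$. Call the monochromatic $r$-components of these colourings \emph{blocks}. For even $i$, say that $x,y\in A_i$ are \emph{linked} if $d(x,y)\le r$, or if some block contains both a point within $r$ of $x$ and a point within $r$ of $y$.

\begin{lemma}\label{lem:annuli}
In this setting, suppose that for each even $i$ the set $A_i$ has a $k$-colouring in which every monochromatic sequence of consecutively linked points has diameter at most $D$. Then $X$ has a $(k,r,3D+2r)$-colouring.
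\end{lemma}

\begin{proof}
Keep the given colourings for even $i$. For odd $i$, divide $A_i$ by the value of $f$ into $k$ half-open strips of width $r$, numbered $1,\dots,k$ in order. A point of strip $j$ with old colour $c\in\{1,\dots,k-1\}$ receives colour $c$ if $c<j$, and colour $c+1$ otherwise. Thus colour $j$ is absent from strip $j$. It comes from old colour $j-1$ in the earlier strips and from old colour $j$ in the later ones.

An $r$-chain cannot jump over a strip. So an $r$-chain of colour $j$ meets at most one $A_i$ with $i$ even, and each of its runs outside this set lies in one block. Its points in this set are therefore consecutively linked, and the bound follows.
\end{proof}

\subsection{Finite families of balls}

Write $B(x,\rho)$ for the closed ball with centre $x$ and radius $\rho$. Every ball in a family comes with a specified centre and a specified positive radius $\rho(B)$. We write $\lambda B$ for the ball with the same centre and radius $\lambda\rho(B)$. For a finite family $\B$ of balls, put
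\[
\|\B\|_k=\Big(\sum_{B\in\B}\rho(B)^k\Big)^{1/k}.
\]
The \emph{$\B$-components} of a set $A\subseteq\bigcup\B$ are the components of the graph on $A$ in which two points are adjacent when some ball of $\B$ contains both.

The next lemma is a discrete relative of the width inequalities of Guth~\cite{Guth} and of Liokumovich, Lishak, Nabutovsky and Rotman~\cite{LLNR}. The proof uses Papasoglu's minimal separator argument~\cite{Pap}, as refined by Nabutovsky~\cite{Nab}. Its conclusion has the same form as its hypothesis, so it can be applied twice without paying twice for the number of balls.

\begin{lemma}\label{lem:balls}
Let $k\ge1$, and let $\B$ be a finite family of balls of radius at least $s>0$. There are a $k$-colouring of $\bigcup\B$ and a finite family $\B'$ of balls of radius at least $s$ such that
\[
\|\B'\|_k\le 60k\,\|\B\|_k
\]
and each $\B$-component of each colour class lies in a ball of $\B'$.
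\end{lemma}

\begin{proof}
Call two balls $B_1,B_2\in\B$ \emph{adjacent} if $3B_1$ meets $3B_2$. Put $w(B)=6\rho(B)$, which bounds the diameter of $3B$. For $\cS\subseteq\B$, a centre $x$ of a ball of $\B$, and $t\ge0$, let
\[
V_j(\cS,x,t)=\sum_{B\in\cS,\ d(x,3B)\le t}w(B)^j .
\]
The inequality $V_k(\B,x,t)<t^k/k!$ fails for all small $t$ and holds for all large $t$. So for each centre $x$ we can choose $R_x>0$ with
\begin{equation}\label{eq:R}
V_k(\B,x,R_x)<\frac{R_x^k}{k!}
\qquad\text{and}\qquad
V_k(\B,x,R_x/2)\ge\frac{(R_x/2)^k}{k!}.
\end{equation}
By the first inequality, every ball counted in $V_k(\B,x,R_x)$ has $w(B)<R_x$. In particular, $R_x>s$.

Say that $\cS\subseteq\B$ is \emph{good} if, for every component of $\cS$ under adjacency, there is a centre $x$ such that all balls of the component lie in $B(x,R_x)$. Subfamilies of good families are good.

\begin{claim}
If $\cS\subseteq\B$ is not a union of $j$ good families, then there is a centre $x$ with $V_j(\cS,x,t)\ge t^j/j!$ for all $t\in[0,R_x]$.
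\end{claim}

We use induction on $j$. If $j=0$, then $\cS$ is non-empty, and the centre of any of its balls works.

Let $j\ge1$. Among the families $\cT\subseteq\cS$ with $\cS\setminus\cT$ good, choose one that minimises $\sum_{B\in\cT}w(B)^{j-1}$. It is not a union of $j-1$ good families, so the induction hypothesis gives a centre $x$ for $\cT$.

Fix $u\in[0,R_x]$. Call $B\in\cS$ \emph{inner} if $3B\subseteq B(x,u)$, \emph{outer} if $d(x,3B)>u$, and \emph{crossing} otherwise. Let $\cT'$ consist of all crossing balls together with the outer balls of $\cT$. No inner ball is adjacent to an outer one, so $\cS\setminus\cT'$ is good. The minimality of $\cT$ now gives
\[
\sum_{B\text{ crossing}}w(B)^{j-1}\ \ge\ V_{j-1}(\cT,x,u)\ \ge\ \frac{u^{j-1}}{(j-1)!}.
\]
A ball $B$ can be crossing only when $d(x,3B)\le u\le d(x,3B)+w(B)$. Integrating over $u\in[0,t]$ therefore gives $V_j(\cS,x,t)\ge t^j/j!$.\hfill$\diamond$

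\medskip

By the claim and~\eqref{eq:R}, we can partition $\B$ into $k$ good families, which we regard as colour classes. For each point $y\in\bigcup\B$, choose a ball $B_y\in\B$ of largest radius containing $y$, and give $y$ the colour of $B_y$. If $y$ and $y'$ lie in a common ball of $\B$, then $d(y,y')\le2\rho(B_y)$. Hence $y'\in3B_y$, and $B_y$ and $B_{y'}$ are equal or adjacent. It follows that each monochromatic $\B$-component lies in some $B(x,R_x)$.

Now go through the centres $z$ in order of decreasing $R_z$, and keep $z$ if $B(z,2R_z)$ is disjoint from the corresponding balls of all centres kept so far. Let $\B'$ consist of the balls $B(z,5R_z)$ with $z$ kept. Every $B(x,R_x)$ lies in one of these. The balls counted in $V_k(\B,z,R_z/2)$ lie in $B(z,2R_z)$, so no ball is counted for two kept centres. By~\eqref{eq:R},
\[
\sum_{z\text{ kept}}\frac{(R_z/2)^k}{k!}\le\sum_{B\in\B}w(B)^k=6^k\|\B\|_k^k .
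\]
Thus $\|\B'\|_k\le60\,(k!)^{1/k}\|\B\|_k\le60k\|\B\|_k$.
\end{proof}

\section{$K_{3,p}$-minor free graphs}\label{sec:k3p}

\subsection{Annuli}

In this section $p\ge3$, and $G$ is a connected weighted graph with no $K_{3,p}$ minor and with a root vertex $o$. An \emph{annulus of width $w$} is a subgraph induced by a set of the form $\{v : h\le d_G(o,v)<h+w\}$.

For the next two lemmas, let $s>0$ be at least the length of every edge of $G$. Let $H$ be a connected component of an annulus of width at most $s$. All distances, balls and $s$-components in these lemmas refer to the shortest path metric $d_H$ of $H$ itself. Fix $u\in V(H)$ and put $f=d_H(u,\cdot)$. The first lemma adapts the construction in~\cite[Lemmas 3.2 and 3.4]{BBEGPS}, which goes back to~\cite{FP}.

\begin{lemma}\label{lem:cell}
Let $a\in\mathbb{R}$ and $b\ge1$, and let $K$ be an $s$-component of $\{v : f(v)\ge a\}$. Then $\{v\in K : f(v)<a+bs\}$ is covered by at most $p$ balls of radius $(2b+10)s$.
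\end{lemma}

\begin{proof}
If $a\le5s$, one ball centred at $u$ suffices. If the annulus contains $o$, one ball centred at $o$ suffices. So assume that neither holds. Then the set $O$ of vertices of $G$ closer to $o$ than the annulus is non-empty and connected. So is the set $A=\{v\in V(H) : f(v)<a-5s\}$.

A path of $H$ of length at most $s$ between two vertices of $K$ stays in $\{f\ge a-s/2\}$. Hence $K$ lies in a single component $B$ of the subgraph of $H$ induced by $\{f>a-s\}$.

If the lemma fails, there are $x_1,\dots,x_p\in K$ with $f(x_i)<a+bs$ and with pairwise distances greater than $(2b+10)s$. Take a shortest path in $H$ from $x_i$ to $u$, and let $P_i$ be its subpath on which $a-5s\le f\le a-s$. As edges have length at most $s$, this subpath has a vertex $m_i$ with $a-4s\le f(m_i)\le a-3s$. The vertex before $P_i$ is in $B$, and the vertex after it is in $A$.

Take a shortest path in $G$ from $m_i$ to $o$, and let $Q_i$ be its part inside the annulus. Then $Q_i$ is a path in $H$ of length less than $s$, and its last vertex has a neighbour in $O$.

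The connected set $S_i=V(P_i)\cup V(Q_i)$ lies in $\{a-5s\le f\le a-s\}$, so it is disjoint from $O$, $A$ and $B$. It also lies within $(b+5)s$ of $x_i$, so the sets $S_i$ are pairwise disjoint. Each $S_i$ has a neighbour in each of the disjoint connected sets $O$, $A$ and $B$. This gives a $K_{3,p}$ minor, a contradiction.
\end{proof}

\begin{lemma}\label{lem:annulus}
For every $k\ge2$, the space $(H,d_H)$ has a $\big(k,s,O_k(p^{1/(k-1)})\,s\big)$-colouring.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:annuli} to $f$ at scale $s$. Thus $A_i=\{v : iks\le f(v)<(i+1)ks\}$, which is empty for $i<0$. For odd $i\ge-1$, let $\mathcal{K}_i$ be the set of $s$-components of $\{f\ge iks\}$.

Let $K\in\mathcal{K}_i$. Apply Lemma~\ref{lem:cell} with $b=3k$, and increase the radii by $s$. This gives a family $\B_K$ of at most $p$ balls of radius $(6k+11)s$. It covers $K\cap(A_{i+1}\cup A_{i+2})$, and any two points of this set at distance at most $s$ lie in a common ball.

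\smallskip
\emph{Odd annuli.} Apply Lemma~\ref{lem:balls} to $\B_K$ with $k-1$ colours, and use the resulting colouring on $K\cap A_{i+2}$. The lemma also gives a family $\B'_K$ of balls of radius at least $s$, with
\[
\|\B'_K\|_{k-1}=O_k(p^{1/(k-1)})\,s .
\]
Doing this for all $K\in\mathcal{K}_i$ colours $A_{i+2}$. Each block in $A_{i+2}$ lies in a single $K\in\mathcal{K}_i$, and hence in a ball of $\B'_K$.

\smallskip
\emph{Even annuli.} Let $K\in\mathcal{K}_i$. If $i\ge1$, let $K^-$ be the member of $\mathcal{K}_{i-2}$ containing $K$. If $i=-1$, put $\B'_{K^-}=\emptyset$. Define
\[
\mathcal{C}_K=\B_K\cup\{2B : B\in\B'_K\cup\B'_{K^-}\},
\]
so that $\|\mathcal{C}_K\|_{k-1}=O_k(p^{1/(k-1)})\,s$.

Consider a block that comes within $s$ of $K\cap A_{i+1}$. It lies in $A_i$ or $A_{i+2}$, so it is a subset of $K$. It therefore lies in a ball $B$ of $\B'_{K^-}$ or $\B'_K$, and all points within $s$ of it lie in $2B$. Consequently, if $x\in K\cap A_{i+1}$ is linked to $y$, then $y\in K$ and some ball of $\mathcal{C}_K$ contains both $x$ and $y$.

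Apply Lemma~\ref{lem:balls} to $\mathcal{C}_K$ with $k-1$ colours, and use the resulting colouring on $K\cap A_{i+1}$. A monochromatic sequence of consecutively linked points stays in one $K$ and in one monochromatic $\mathcal{C}_K$-component. Its diameter is thus $O_k(p^{1/(k-1)})\,s$, and Lemma~\ref{lem:annuli} applies.
\end{proof}

\subsection{Combining the annuli}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:k3p}]
Put $k=n+1\ge3$ and fix $r>0$. We may assume that $G$ is connected. We may also assume that all edges have length at most $r$. Indeed, subdividing edges preserves the distances between the original vertices, and it creates no $K_{3,p}$ minor because $K_{3,p}$ has minimum degree 3.

We apply Lemma~\ref{lem:annuli} to the function $d_G(o,\cdot)$ at scale $r$, with the corresponding sets $A_i$. For odd $i$, let $H_i$ be the subgraph induced by $A_{i-1}\cup A_i\cup A_{i+1}$. For even $i$, let $H_i$ be the subgraph induced by $A_{i-2}\cup\dots\cup A_{i+2}$. All these are annuli of width at most $5kr$.

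For odd $i$, apply Lemma~\ref{lem:annulus} to each component of $H_i$, with $k-1$ colours and $s=5kr$, and restrict the colouring to $A_i$. Every path of length at most $r$ that starts in $A_i$ stays in $H_i$. Hence each block has diameter at most $\alpha$ in the metric $d_{H_i}$, where $\alpha=O_k(p^{1/(k-2)})\,r$.

For even $i$, the graph $H_i$ contains $H_{i-1}$ and $H_{i+1}$. So linked points of $A_i$ are at distance at most $\alpha+2r$ in $H_i$. Apply Lemma~\ref{lem:annulus} to each component of $H_i$, with $k$ colours and $s=\alpha+5kr$, and restrict the colouring to $A_i$. Monochromatic sequences of consecutively linked points then have diameter
\[
O_k\big(p^{\frac1{k-1}}\big)(\alpha+5kr)=O_n\big(p^{\frac1n+\frac1{n-1}}\big)\,r
\]
in $H_i$, and hence also in $G$. Lemma~\ref{lem:annuli} completes the proof.
\end{proof}

Taking $p=3$ and $n=2$ recovers the known planar case~\cite{BBEGPS,JL}, in the form needed below.

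\begin{corollary}\label{cor:planar}
There is a constant $c\ge2$ such that every weighted planar graph has a $(3,r,cr)$-colouring for every $r>0$.
\end{corollary}

\section{Surfaces}\label{sec:surfaces}

\subsection{Planar annuli}

Surfaces are compact, connected and without boundary. We use the following standard facts about a surface $\Sigma$ of Euler genus $g$. The vector space $H_1(\Sigma;\mathbb{Z}_2)$ has dimension $g$. It carries a bilinear intersection form, which counts crossings of closed curves modulo 2. In particular, disjoint curves have intersection number 0, and a one-sided simple closed curve has intersection number 1 with itself.

It follows that a graph $R$ embedded in $\Sigma$ is planar if every two of its cycles, distinct or not, have intersection number 0. To see this, note that a regular neighbourhood of $R$ deformation retracts onto $R$. It therefore contains no one-sided curve and no pair of closed curves crossing exactly once. So each of its components is a sphere with holes.

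Homology bases built from shortest path trees are a familiar tool~\cite{Epp,EW}, as is the use of distance layers to planarise a graph~\cite{DV}. In the next lemma we choose the basis greedily by distance from the root, so that one set of vertices serves all annuli at once. We use the convention $d_G(v,\emptyset)=\infty$.

\begin{lemma}\label{lem:planar}
Let $G$ be a connected weighted graph embedded in a surface $\Sigma$ of Euler genus at most $g$. Let $o\in V(G)$ and $f=d_G(o,\cdot)$. There is a set $Z$ of at most $2g$ vertices such that, for all reals $a\le b$, the set
\[
\{v : a\le f(v)\le b\ \text{ and }\ d_G(v,Z)>b-a\}
\]
induces a planar graph.
\end{lemma}

\begin{proof}
Let $T$ be a shortest path tree rooted at $o$. For an edge $e=uv$ outside $T$, let $C_e$ be the cycle in $T+e$, and let the \emph{height} of $e$ be $\max(f(u),f(v))$. Go through these edges in order of increasing height. Select $e$ if the class of $C_e$ in $H_1(\Sigma;\mathbb{Z}_2)$ is not in the span of the classes of the cycles selected earlier. At most $g$ edges are selected. Let $Z$ be the set of their ends.

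Fix $a\le b$, and let $R$ be the induced subgraph in the statement. We first show that $R$ is disjoint from $C_e$ for every selected edge $e$ of height at most $b$. Each vertex $v$ of $C_e$ lies on the path of $T$ from $o$ to an end $z$ of $e$. If $f(v)\ge a$, then
\[
d_G(v,Z)\le f(z)-f(v)\le b-a.
\]
So $v\notin V(R)$, whatever the value of $f(v)$.

Now let $C$ be a cycle of $R$. Modulo 2, it is the sum of the cycles $C_e$ with $e\in E(C)\setminus E(T)$. These edges all have height at most $b$. By the selection rule, $C$ is homologous to a sum of cycles $C_e$ with $e$ selected and of height at most $b$. Those cycles are disjoint from $R$. Hence $C$ has intersection number 0 with every cycle of $R$, including itself, and $R$ is planar.
\end{proof}

\subsection{Graphs on surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Take $f$ and $Z$ from Lemma~\ref{lem:planar}, and $c$ from Corollary~\ref{cor:planar}. Fix $r>0$ and put $s=(c+2)r$. For $i\in\mathbb{Z}$, let
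\[
Y_i=\{v : is\le f(v)<(i+1)s\ \text{ and }\ d_G(v,Z)>4s\},
\]
and let $R_i$ be the subgraph induced by
\[
\{v : (i-1)s\le f(v)\le(i+2)s\ \text{ and }\ d_G(v,Z)>3s\}.
\]
By Lemma~\ref{lem:planar}, $R_i$ is planar.

Every path of $G$ of length at most $s$ that starts in $Y_i$ lies in $R_i$. So for $t\le s$, a $t$-chain in $(Y_i,d_G)$ is also a $t$-chain in $(R_i,d_{R_i})$. Since $d_G\le d_{R_i}$, Corollary~\ref{cor:planar} shows that $(Y_i,d_G)$ has a $(3,t,ct)$-colouring for every $t\in(0,s]$.

Two sets $Y_i$ with distinct indices of the same parity are more than $s$ apart. Hence the union of the $Y_i$ with $i$ odd has a $(3,r,cr)$-colouring, and the union of those with $i$ even has a $(3,s,cs)$-colouring. As $s=cr+2r$, Lemma~\ref{lem:union} gives a $(3,r,(c+2)^2r)$-colouring of $\{v : d_G(v,Z)>4s\}$. Since $4s\le(c+2)^2r$, we can take $C_0=(c+2)^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:genus}]
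Put $k=n+1\ge3$. Let $G$ have Euler genus at most $g$, and assume as we may that it is connected. Take $Z$ from Theorem~\ref{thm:singular}, fix $r>0$, and let $W$ be the set of vertices within $C_0r$ of $Z$. Then $V(G)\setminus W$ has a $(k,r,C_0r)$-colouring.

Let $\B$ be the family of balls of radius $(2C_0+2)r$ centred in $Z$. Any two points of $W$ at distance at most $(C_0+2)r$ lie in a common ball of $\B$. By Lemma~\ref{lem:balls}, $W$ has a $(k,(C_0+2)r,D')$-colouring with
\[
D'=120k\,\|\B\|_k\le120k\,(2g)^{1/k}(2C_0+2)\,r .
\]
Lemma~\ref{lem:union} combines these two colourings into a $(k,r,O(kg^{1/k})\,r)$-colouring of $G$.
\end{proof}

\subsection{Lower bounds}

Let $Q_{k,L}$ be the unweighted graph on $\{1,\dots,L\}^k$ in which two vertices are adjacent if their $\ell^\infty$-distance is 1. Gale's $k$-dimensional Hex theorem~\cite{Gale} implies that every $k$-colouring of $Q_{k,L}$ has a monochromatic path joining two opposite faces of the cube. So every $(k,1,D)$-colouring of $Q_{k,L}$ has $D\ge L-1$.

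\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:genus} and~\ref{thm:k3p}]
Put $k=n+1$ and $L=\lfloor g^{1/k}/3\rfloor$. We may assume that $L\ge2$. The graph $Q_{k,L}$ has $m\le(3L)^k/2\le g/2$ edges. By Euler's formula, any cellular embedding of a connected graph with $m$ edges has Euler genus at most $m$. Hence
\[
\gamma_n(g)\ge L-1\ge g^{1/k}/3-2.
\]

Now take $L=\lfloor p^{1/k}\rfloor$. Then $Q_{k,L}$ has at most $p$ vertices, so it has no $K_{3,p}$ minor. Hence $\kappa_n(p)\ge p^{1/k}-2$.
\end{proof}

\subsection{Riemannian surfaces}

We use the following discretisation result~\cite[Lemma 4.2]{BBEGPS}. Every compact Riemannian surface $(S,d)$ contains an embedded weighted graph $G$ such that each point of $S$ is within distance 2 of a vertex, and $d\le d_G\le5d+3$ on $V(G)$.

\begin{corollary}\label{cor:riem}
For $n\ge2$ and $g\ge1$, compact Riemannian surfaces of Euler genus at most $g$ have a common $n$-dimensional control function $cr$ with $c=O(n\,g^{1/(n+1)})$. Every common control function of this form has $c\ge g^{1/(n+1)}/9-1$.
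\end{corollary}

\begin{proof}
Put $k=n+1$. For the upper bound, rescale the metric so that $r=1$, and take $G$ as above. By Theorem~\ref{thm:genus}, $G$ has a $(k,28,D)$-colouring with $D=O(kg^{1/k})$. Give each point of $S$ the colour of a nearest vertex. If two points are at distance at most 1, then their vertices are at distance at most 5 in $S$, and so at most 28 in $G$. We obtain a $(k,1,D+4)$-colouring of $S$.

For the lower bound, start from $Q=Q_{k,L}$ with $L=\lfloor g^{1/k}/3\rfloor$, where again we may assume $L\ge2$. Replace each vertex $v$ by a sphere with one hole per incident edge, of diameter at most 1, and mark a point $x_v$ on it. Replace each edge by a thin cylinder of length 1, glued smoothly to the two corresponding holes. The resulting surface has Euler genus at most $2|E(Q)|\le g$, and
\[
d_Q(u,v)\le d(x_u,x_v)\le3d_Q(u,v)
\]
for all $u,v$. A $(k,3,3c)$-colouring of the surface thus induces a $(k,1,3c)$-colouring of $Q$, and so $3c\ge L-1$.
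\end{proof}

\section{Conclusion and open problems}\label{sec:ccl}

Theorem~\ref{thm:genus} settles the dependence on the genus in each fixed dimension. For $K_{3,p}$-minor free graphs, the exponent in dimension 2 is only known to lie between $1/3$ and $3/2$.

\begin{qn}
Is $\kappa_n(p)=O_n(p^{1/(n+1)})$ for every $n\ge2$?
\end{qn}

The proof for surfaces works because all annuli share one budget of $g$ homology classes. In Section~\ref{sec:k3p}, by contrast, each part of each annulus is allowed its own $p$ balls. A positive answer seems to require combining minors found in different annuli into a single large $K_{3,p}$ minor.

When $n$ grows with $g$, the two bounds in Theorem~\ref{thm:genus} differ by a factor of order $n$. This factor enters only when we colour the $2g$ balls around $Z$. By Theorem~\ref{thm:singular} and Lemma~\ref{lem:union}, a better bound for finite metric spaces would therefore carry over to surfaces.

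\begin{qn}
What is the order of $\gamma_n(g)$ when $n=\lceil\log g\rceil$?
\end{qn}

\end{document}
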